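# Gambling with causal side information: the optimal wealth up to a constant factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Permuter, Kim and Weissman showed that causal side information raises the optimal expected log-wealth in a horse race by the directed information. We determine, up to a constant factor, the largest wealth that can be reached after $n$ races with probability $1-\varepsilon$. Its logarithm is

$$\mathbb E\log o(X^n)-H(X^n\|Y^n)+\sqrt{nV}\,\Phi^{-1}(\varepsilon)+\frac{\theta}{2}\log n+O(1).$$

Here $\theta$ is the fraction of the variance of Kelly's log-wealth that is resolved by the races rather than by the side information. It takes every value in $[0,1]$. The result holds for processes with fading memory, including Markov and hidden Markov races. It shows that Kelly's strategy is suboptimal by a factor of order $n^{\theta/2}$, and that causality has a polynomial price even for i.i.d. races. We also find the value of lookahead, and treat i.i.d. stock markets and sub-fair odds with cash.

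## 1. The problem and previous results

Alphabets are finite, logarithms are natural, and $\Phi$ is the standard normal distribution function. Before race $t$ the gambler has seen the winners $X^{t-1}$ and the side information $Y^t$. She divides her wealth among the horses according to a probability vector $b(\cdot\mid X^{t-1},Y^t)$. With odds $o>0$, her final wealth is

$$S_n=\prod_{t=1}^n b(X_t\mid X^{t-1},Y^t)\,o(X_t\mid X^{t-1}).$$

Kelly's strategy $b=p$ has log-wealth

$$L_n=\sum_{t=1}^n\iota_t,\qquad \iota_t=\log\big[p(X_t\mid X^{t-1},Y^t)\,o(X_t\mid X^{t-1})\big].$$

Extending Kelly [3], Permuter, Kim and Weissman [1, 2] proved that

$$\max_b\mathbb E\log S_n=W_n^*:=\mathbb E L_n=\mathbb E\log o(X^n)-H(X^n\|Y^n),$$

where $o(X^n)$ is the product of the odds and $H(X^n\|Y^n)=\sum_tH(X_t\mid X^{t-1},Y^t)$. Side information therefore adds $I(Y^n\to X^n)=H(X^n)-H(X^n\|Y^n)$ to the expected log-wealth.

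We study the log-wealth that can be secured with a prescribed probability. For fixed $0<\varepsilon<1$, let

$$W_n(\varepsilon)=\sup\{x:\ \mathbb P(\log S_n\ge x)\ge1-\varepsilon\text{ for some strategy}\}.$$

The best earlier results that I know of are the following.

* **No side information.** The goal problem goes back to Breiman [4]. In a complete market it is a Neyman–Pearson problem (Föllmer and Leukert [5]). For i.i.d. races with $V=\operatorname{Var}\iota_1>0$, Strassen's expansion [6] then gives
$$W_n(\varepsilon)=W_n^*+\sqrt{nV}\,\Phi^{-1}(\varepsilon)+\tfrac12\log n+O(1).\tag{1}$$
* **Noncausal side information.** If the odds are uniform and all of $Y^n$ is known in advance, the problem is equivalent to lossless compression with side information. Gavalakis and Kontoyiannis [7] proved the equivalent of (1) for nondegenerate i.i.d. pairs.
* **Causal side information.** Every strategy satisfies $\mathbb P(S_n\ge ce^{L_n})\le1/c$, as in Bell and Cover [8]. For i.i.d. pairs, this and the Berry–Esseen theorem place the third term between $O(1)$ and $\frac12\log n+O(1)$. The optimal wealth is left undetermined within a factor $\sqrt n$.
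* **Related criteria.** Bleuler, Lapidoth and Pfister [9] solved a single race with side information for power utilities. Ethier [10] and Long [11] optimized the median and other quantiles over constant strategies. Horizon-dependent bets are studied in [12, 13], and [13] includes a wealth-dependent "rolling-horizon tilt".

We close the $\sqrt n$ gap, and we do so for processes with memory. In general neither end of the gap is the correct answer.

## 2. New results

Write $Z_t=(X_t,Y_t)$, and let $\Omega$ be the set of finite words of positive probability, including the empty word. Call $f:\Omega\to\mathbb R$ *Hölder* if there are $C$ and $\rho<1$ such that $|f(\omega)-f(\omega')|\le C\rho^\ell$ whenever $\omega$ and $\omega'$ share their last $\ell\ge0$ letters. The race has **fading memory** if the following hold.

* **(F1)** Each function $\omega\mapsto p(z\mid\omega)$ is Hölder, and its nonzero values are at least some $p_*>0$.
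* **(F2)** For every $\ell$ there is an $\ell'$ such that any two words of $\Omega$ have extensions in $\Omega$ by $\ell'$ letters that share their last $\ell$ letters.
* **(F3)** $\log o(X_t\mid X^{t-1})$ is a Hölder function of the word $Z^t$.

Conditions (F1) and (F2) hold for i.i.d. pairs and for irreducible aperiodic Markov chains of any finite order. They also hold for functions of a stationary finite Markov chain with positive transition matrix, by exponential forgetting of the filter [14, Ch. 4].

Under (F1)–(F3), $\iota_t=\iota(Z^t)$ for a Hölder function $\iota$. Put $\bar\iota=\lim_t\mathbb E\iota_t$ and

$$h_t=\sum_{j\ge t}\big(\mathbb E[\iota_j\mid Z^t]-\bar\iota\big),$$

$$V=\lim_t\mathbb E\operatorname{Var}(h_t\mid Z^{t-1}),\qquad V_X=\lim_t\mathbb E\operatorname{Var}(h_t\mid Z^{t-1},Y_t).$$

Section 5 shows that these exist and that $\operatorname{Var}L_n=nV+O(1)$. When $V>0$, set $\theta=V_X/V\in[0,1]$. For i.i.d. pairs with fixed odds $o(x)$,

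$$\theta=\frac{\mathbb E\operatorname{Var}(\iota\mid Y)}{\operatorname{Var}\iota},\qquad \iota=\log[p(X\mid Y)o(X)].$$

In the following statements $n\to\infty$, and $O(1)$ depends only on the model and on $\varepsilon$.

**Theorem 1.** For a race with fading memory and $V>0$,

$$\boxed{W_n(\varepsilon)=W_n^*+\sqrt{nV}\,\Phi^{-1}(\varepsilon)+\frac\theta2\log n+O(1).}\tag{2}$$

The log-wealth that Kelly's strategy secures with probability $1-\varepsilon$ is only $W_n^*+\sqrt{nV}\,\Phi^{-1}(\varepsilon)+O(1)$. If $V=0$, then $W_n(\varepsilon)=W_n^*+O(1)$.

**Corollary (value of causal side information).** Suppose that $V>0$ and that the race also has fading memory when $Y$ is deleted. Let $W_n^0(\varepsilon)$ and $V_0$ refer to the uninformed gambler. Then

$$W_n(\varepsilon)-W_n^0(\varepsilon)=I(Y^n\to X^n)+\sqrt n\big(\sqrt V-\sqrt{V_0}\big)\Phi^{-1}(\varepsilon)+\frac{\theta-\mathbf 1\{V_0>0\}}2\log n+O(1).$$

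This follows by applying Theorem 1 twice, since $V_X=V$ when $Y$ is constant. The fair odds $o=1/p(x_t\mid x^{t-1})$ give $V_0=0$.

For i.i.d. races, seeing future side information does not change the optimal expected log-wealth. It does change the wealth that can be secured.

**Theorem 2 (lookahead).** Let the pairs be i.i.d. and the odds fixed, with $\operatorname{Var}(\iota\mid Y=y)>0$ for every $y$. Let $W_{n,d}(\varepsilon)$ be the optimum when $Y^{\min(t+d,n)}$ is known before race $t$. Uniformly in $0\le d\le n$,

$$W_{n,d}(\varepsilon)=W_n^*+\sqrt{nV}\,\Phi^{-1}(\varepsilon)+\frac\theta2\log n+\frac{1-\theta}2\log(d+1)+O(1).$$

At $d=n$ this recovers (1). Thus causality costs a factor of order $n^{(1-\theta)/2}$ in wealth.

Finally, consider a market with i.i.d. pairs $(X_t,Y_t)$ and a nonzero vector of price relatives $R(X_t)\in[0,\infty)^m$. Let $b^*(y)$ be a log-optimal portfolio given $Y=y$, and put

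$$\iota=\log\big(b^*(Y)\cdot R\big),\qquad Q_j=R_je^{-\iota}.$$

The Kuhn–Tucker conditions [15, Thm. 16.2.1] state that $\mathbb E[Q_j\mid Y=y]\le1$, with equality if $b_j^*(y)>0$. Let $\mathcal T$ be the span of the variables $\mathbf 1\{Y=y\}(Q_j-1)$ with $b_j^*(y)>0$. Let $\zeta$ be the $L^2$ projection of $\iota-\mathbb E\iota$ onto $\mathcal T$.

**Theorem 3 (markets).** Suppose $V=\operatorname{Var}\iota>0$. Then (2) holds with $W_n^*=n\mathbb E\iota$ and $\theta=\mathbb E\zeta^2/V$ in each of the following cases.

1. $\mathbb E[Q_j\mid Y=y]<1$ whenever $b_j^*(y)=0$.
2. The market is a horse race with arbitrary fixed odds in which cash may be withheld. In this case $\theta=\mathbb E\operatorname{Var}(\iota\mid Y)/V$.

**Examples.** Take two equally likely horses with odds 2. A tipster is silent with probability $1/2$, and otherwise names the loser with probability $q$ and the winner with probability $1-q$. Then $\theta=\tau/(\tau+c^2/2)$, where

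$$\tau=q(1-q)\log^2\tfrac{1-q}q,\qquad c=\log2+q\log q+(1-q)\log(1-q).$$

As $q$ ranges over $[0,\frac12)$, $\theta$ takes every value in $[0,1)$. If the tipster is never silent and $0<q<\frac12$, then $\theta=1$.

In the Markov example of [1], with odds 2, $\iota_t$ is a function of the i.i.d. pairs $(X_t\oplus X_{t-1},Y_t\oplus X_{t-1})$ for $t\ge2$. The parameters $p=0.2$, $q=0.25$ used there give $V\approx0.331$ and $\theta\approx0.883$.

**Method.** Each martingale increment of $L_n$ splits into a race part and a side-information part. The gambler tilts her bets along the race part, boldly when behind her target and timidly when ahead. This gains $\frac\theta2\log n$ over Kelly. For the converse, we tilt the law of the side information along the other part, using the same feedback rule. This removes $\frac{1-\theta}2\log n$ from the classical upper bound.

One lemma handles both tilts. Its proof uses Lindeberg's method with an Edgeworth correction, and an induction in the spirit of Bolthausen [16]. The converse is a change of measure as in [17], with an adaptive adversary as in [18].

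## 3. A normal approximation under feedback

Consider a finite probability space with a filtration $\mathcal F_0\subset\dots\subset\mathcal F_N$, where $\mathcal F_0$ is trivial. Write $\mathbb E_t=\mathbb E[\cdot\mid\mathcal F_t]$, $\Delta f_t=f_t-f_{t-1}$ and $k_t=N-t+1$. For an $\mathcal F_N$-measurable variable $L$, put

$$m_t=\mathbb E_tL,\quad \xi_t=\Delta m_t,\quad v_t=1+\mathbb E_t(L-m_t)^2,\quad \kappa_t=\mathbb E_t(L-m_t)^3.$$

Expanding powers of $L-m_{t-1}=(L-m_t)+\xi_t$ gives the standard identities

$$\mathbb E_{t-1}[\xi_t^2+\Delta v_t]=0,\qquad \mathbb E_{t-1}[\xi_t^3+3\xi_t\Delta v_t+\Delta\kappa_t]=0.\tag{3}$$

Let $(\zeta_t)$ be adapted and satisfy

$$\mathbb E_{t-1}\zeta_t=0,\qquad a_t:=\mathbb E_{t-1}\zeta_t^2=\mathbb E_{t-1}\xi_t\zeta_t.\tag{4}$$

Put $A_t=\mathbb E_t\sum_{j>t}a_j$, so that $\mathbb E_{t-1}\Delta A_t=-a_t$. Let $(G_t)$ be adapted with $G_N=0$. For $K\ge1$, call $(L,\zeta,G)$ **$K$-regular** if:

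* **(R1)** $|\xi_t|,|\zeta_t|,|\Delta v_t|,|\Delta\kappa_t|,|\Delta A_t|\le K$, and $v_t\ge k_t/K$.
* **(R2)** $\big|\mathbb E_{t-1}\Delta G_t+a_t/(2v_{t-1})\big|\le K/k_t^2$.
* **(R3)** $|\Delta G_t|\le g_t$ for deterministic $g_t\le K$ with $\sum_tg_t/\sqrt{k_t}\le K$.

Since $v_N=1$ and $\kappa_N=A_N=0$, (R1) gives $v_t\asymp k_t$ and $\kappa_t,A_t=O(k_t)$.

**Lemma 4.** Let $(L,\zeta,G)$ be $K$-regular, $s\in\{1,-1\}$ and $0<\delta\le1/(2K)$. For every $x\in\mathbb R$ there is a predictable sequence with $|\eta_t|\le\delta$ such that $M=\prod_t(1+\eta_t\zeta_t)$ satisfies

$$\left|\mathbb P(L+s\log M\ge x)-\Phi\!\left(\frac{m_0+sG_0-x}{\sqrt{v_0}}\right)\right|\le\frac{C}{\sqrt N},$$

where $C$ depends only on $K$ and $\delta$.

**Proof.** All constants below depend only on $K$ and $\delta$. Define recursively

$$U_t=m_t+s\sum_{j\le t}\log(1+\eta_j\zeta_j)+sG_t-x,$$

$$\eta_t=\begin{cases}-U_{t-1}/v_{t-1}&\text{if }|U_{t-1}|/v_{t-1}\le\delta k_t^{-1/3},\\0&\text{otherwise.}\end{cases}\tag{5}$$

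Then $U_N=L+s\log M-x$. Also put $c_t=\kappa_t/6+sA_t/2$, so that $c_t=O(k_t)$, $\Delta c_t=O(1)$ and $c_N=0$.

*Step 1: one-step estimates.* Fix $t\ge1$. Write $u=U_{t-1}$, $v=v_{t-1}$ and $D=\Delta U_t$, and drop the index $t$ from the other quantities. The increment $D$ is bounded, and

$$D=\xi+s\big(\eta\zeta-\tfrac12\eta^2\zeta^2\big)+s\Delta G+O(|\eta|^3).$$

By (3), (4), (R2) and (R3),

$$\begin{aligned}
\mathbb E_{t-1}D&=-\tfrac{sa}2\big(\eta^2+1/v\big)+O(|\eta|^3+k^{-2}),\\
\mathbb E_{t-1}[D^2+\Delta v]&=2sa\eta+O(\eta^2+g),\\
\mathbb E_{t-1}\big[\tfrac16D^3+\tfrac12D\Delta v+\Delta c\big]&=-\tfrac{sa}2+O(|\eta|+g).
\end{aligned}\tag{6}$$

Let $\phi_j(u,v)=\partial_u^j\,\Phi(u/\sqrt v)$. Then

$$\partial_v\phi_j=\tfrac12\phi_{j+2},\qquad \phi_2=-\frac uv\phi_1,\qquad \phi_3=\Big(\frac{u^2}{v^2}-\frac1v\Big)\phi_1.\tag{7}$$

Put $z=u/\sqrt k$. On the segment from $(u,v)$ to $(U_t,v_t)$, the first coordinate is $u+O(1)$ and the second is of order $k$. Hence there is a constant $\gamma>0$ such that $|\phi_j|\le C_jk^{-j/2}e^{-\gamma z^2}$ on this segment for $j\ge1$.

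Let $\Delta\phi_j$ be the change of $\phi_j$ along the segment. Taylor's formula at $(u,v)$ gives

$$\Delta\phi_0=\phi_1D+\tfrac12\phi_2(D^2+\Delta v)+\phi_3\big(\tfrac16D^3+\tfrac12D\Delta v\big)+O\big(k^{-2}e^{-\gamma z^2}\big),\tag{8}$$

$$\Delta\phi_j=\phi_{j+1}D+\tfrac12\phi_{j+2}(D^2+\Delta v)+O\big(k^{-(j+3)/2}e^{-\gamma z^2}\big),\qquad j=1,3.\tag{9}$$

The derivative bounds and (8)–(9) remain valid with $U-y$ in place of $U$, uniformly in $y\in\mathbb R$.

*Step 2: anti-concentration.* Let $\psi(z)=1/(1+z^2)$ and

$$J_t=\sup_y\mathbb E\,\phi_1(U_t-y,v_t).$$

We have $\phi_1(w,v_t)\ge1/(C\sqrt{k_t})$ for $|w|\le\sqrt{k_t}$. So $U_t$ lies in any given interval of length $\sqrt{k_t}$ with probability at most $C\sqrt{k_t}J_t$. Summing over a partition of the line into such intervals gives

$$\sup_y\mathbb E\,\psi\big((U_t-y)/\sqrt{k_t}\big)\le C\sqrt{k_t}\,J_t.\tag{10}$$

Now use (9) with $j=1$, then (6), then $|\eta|\le k^{-1/3}$:

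$$\begin{aligned}
\big|\mathbb E_{t-1}\phi_1(U_t-y,v_t)-\phi_1(u-y,v)\big|
&\le C\Big[\frac{\eta^2}k+\frac{|\eta|+g}{k^{3/2}}+\frac1{k^2}\Big]\psi\Big(\frac{u-y}{\sqrt k}\Big)\\
&\le C\big[k^{-5/3}+gk^{-3/2}\big]\psi\Big(\frac{u-y}{\sqrt k}\Big).
\end{aligned}$$

Take expectations and apply (10) at time $t-1$, noting that $k_t\le k_{t-1}\le2k_t$. This yields

$$J_t\le\big(1+Ck_t^{-7/6}+Cg_t/k_t\big)J_{t-1}.$$

The product of these factors is bounded, by (R3). Since $J_0\le C/\sqrt N$,

$$J_t\le C/\sqrt N\qquad(0\le t\le N).\tag{11}$$

*Step 3: an approximate martingale.* Let

$$F_t=\phi_0(U_t,v_t)+c_t\phi_3(U_t,v_t),$$

so that $\Delta F=\Delta\phi_0+\phi_3\Delta c+c_{t-1}\Delta\phi_3+\Delta c\,\Delta\phi_3$.

In this step we use the other bound implied by (5), namely $|\eta|\le C|z|/\sqrt k$. By (9) and (6),

$$\big|\mathbb E_{t-1}[c_{t-1}\Delta\phi_3+\Delta c\,\Delta\phi_3]\big|\le C\Big[\frac{\eta^2}k+\frac{|\eta|+g}{k^{3/2}}+\frac1{k^2}\Big]e^{-\gamma z^2}\le C\Big[\frac1{k^2}+\frac gk\Big]\psi(z).$$

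The three error terms in (6), multiplied by $\phi_1$, $\phi_2$ and $\phi_3$ respectively, obey the same final bound. Therefore (8) gives

$$\mathbb E_{t-1}\Delta F=-\frac{sa}2\Big[\Big(\eta^2+\frac1v\Big)\phi_1-2\eta\phi_2+\phi_3\Big]+O\big((k^{-2}+g/k)\psi(z)\big).$$

By (7), the bracket equals $(\eta+u/v)^2\phi_1$. It vanishes in the first case of (5). In the second case $\eta=0$ and $|z|\ge(\delta/K)k^{1/6}$, so the bracket is at most

$$Ck^{-3/2}z^2e^{-\gamma z^2}\le Ck^{-2}|z|^5e^{-\gamma z^2}\le Ck^{-2}\psi(z).$$

In both cases $|\mathbb E_{t-1}\Delta F|\le C(k^{-2}+g/k)\psi(z)$. By (10), (11) and (R3),

$$|\mathbb EF_N-F_0|\le\frac C{\sqrt N}\sum_t\big(k_t^{-3/2}+g_tk_t^{-1/2}\big)\le\frac C{\sqrt N}.$$

*Step 4: the endpoints.* Since $c_0=O(N)$, we have $F_0=\Phi(U_0/\sqrt{v_0})+O(N^{-1/2})$. Also $F_N=\Phi(U_N)$, and $|\Phi(w)-\mathbf 1\{w\ge0\}|\le C\psi(w)$. So (10) and (11) give $\mathbb EF_N=\mathbb P(U_N\ge0)+O(N^{-1/2})$. ∎

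## 4. Matching lower and upper bounds

**Proposition 5.** Let $(L,\zeta,G)$ be $K$-regular and put $\zeta'_t=\xi_t-\zeta_t$. Let $\mathcal S$ be a set of nonnegative random variables. Suppose there is a $\delta>0$ such that every predictable $\eta$ with $|\eta_t|\le\delta$ satisfies:

* **(P1)** $e^L\prod_t(1+\eta_t\zeta_t)\in\mathcal S$.
* **(P2)** $\mathbb E\big[Se^{-L}\prod_t(1+\eta_t\zeta'_t)\big]\le1$ for all $S\in\mathcal S$.

Then, for $N\ge N_0$,

$$\sup\{x:\mathbb P(\log S\ge x)\ge1-\varepsilon\text{ for some }S\in\mathcal S\}=m_0+\sqrt{v_0}\,\Phi^{-1}(\varepsilon)+G_0+O(1).$$

Both $N_0$ and the $O(1)$ bound depend only on $K$, $\delta$ and $\varepsilon$.

**Proof.** Put $G'_t=\frac12\log v_t-G_t$. We first check that $(L,\zeta',G')$ is $K'$-regular, with $K'$ depending only on $K$.

Condition (4) holds for $\zeta'$ with $a_t'=\mathbb E_{t-1}\xi_t^2-a_t$. Hence $A'_t=v_t-1-A_t$, which gives (R1). Moreover $G_N'=0$, and

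$$\Delta\big(\tfrac12\log v_t\big)=\frac{\Delta v_t}{2v_{t-1}}+O(k_t^{-2}).$$

Together with (3), this gives (R2), and it gives (R3) with $g'_t=g_t+C/k_t$. Decrease $\delta$ so that Lemma 4 applies to both triples.

Let $q=\Phi^{-1}(\varepsilon)$. Since $v_0\asymp N$, for any constant $C_1$ there is a constant $B$ such that, for large $N$,

$$\Phi\Big(-q-\frac B{\sqrt{v_0}}\Big)+\frac{C_1}{\sqrt N}<1-\varepsilon<\Phi\Big(-q+\frac B{\sqrt{v_0}}\Big)-\frac{C_1}{\sqrt N}.\tag{12}$$

*Lower bound.* Apply Lemma 4 to $(L,\zeta,G)$ with $s=1$ and $x=m_0+G_0+q\sqrt{v_0}-B$. By (P1), $S=e^LM$ belongs to $\mathcal S$. By (12), $\mathbb P(\log S\ge x)\ge1-\varepsilon$.

*Upper bound.* Apply Lemma 4 to $(L,\zeta',G')$ with $s=-1$ and $x=m_0-G'_0+q\sqrt{v_0}+B$. Call the resulting product $M'$. For every $S\in\mathcal S$, Markov's inequality, (P2) and (12) give

$$\begin{aligned}
\mathbb P\big(\log S\ge x+\tfrac12\log v_0\big)&\le\mathbb P(L-\log M'\ge x)+\mathbb P\big(Se^{-L}M'\ge\sqrt{v_0}\big)\\
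&\le\Phi\Big(-q-\frac B{\sqrt{v_0}}\Big)+\frac C{\sqrt N}+\frac1{\sqrt{v_0}}<1-\varepsilon.
\end{aligned}$$

Finally, $x+\frac12\log v_0=m_0+G_0+q\sqrt{v_0}+B$. ∎

## 5. Proof of Theorem 1

Take $N=n$, $\mathcal F_t=\sigma(Z^t)$ and $L=L_n$. Let $\mathcal S$ be the set of final wealths of causal strategies. Define

$$\zeta_t'=\mathbb E[\xi_t\mid Z^{t-1},Y_t],\qquad \zeta_t=\xi_t-\zeta'_t.$$

Then (4) holds.

### Conditions (P1) and (P2)

We show below that $\xi_t$ is bounded uniformly in $t$ and $n$. For small $\delta$, the factors $1+\eta_t\zeta_t$ and $1+\eta_t\zeta_t'$ are therefore positive.

Given $(Z^{t-1},Y_t)$, the variable $\zeta_t$ is a mean-zero function of $X_t$. Hence

$$b(x\mid X^{t-1},Y^t)=p(x\mid X^{t-1},Y^t)\,\big(1+\eta_t\zeta_t(x)\big)\tag{13}$$

is a valid bet. This proves (P1).

For any strategy $b$, evaluated at $X_t$, we have $\mathbb E[b/p\mid Z^{t-1},Y_t]\le1$. Since $\zeta_t'$ is a function of $(Z^{t-1},Y_t)$,

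$$\mathbb E_{t-1}\big[(b/p)(1+\eta_t\zeta'_t)\big]\le\mathbb E_{t-1}[1+\eta_t\zeta_t']=1.$$

Iterating this proves (P2).

### Forgetting

Let $Tf(\omega)=\sum_zp(z\mid\omega)f(\omega z)$, the sum being over $z$ with $\omega z\in\Omega$. The next lemma is a standard coupling estimate; compare [19].

**Lemma 6.** If $f$ is Hölder, there are $C$ and $\rho<1$ such that

$$|T^jf(\omega)-T^jf(\omega')|\le C\rho^{\,j+\ell}$$

whenever $\omega$ and $\omega'$ share their last $\ell$ letters. The constants depend only on the process and the Hölder constants of $f$. Consequently $T^jf$ converges to a constant, uniformly and exponentially fast.

**Proof.** Extend the two words letter by letter, using a maximal coupling at each step. By (F1), the first disagreement occurs at step $i+1$ with probability at most $C\rho^{\ell+i}$. So a disagreement ever occurs with probability at most $C_2\rho^\ell$. This gives the bound $C\rho^\ell$, uniformly in $j$.

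Next fix $\ell_0$ with $C_2\rho^{\ell_0}\le\frac12$, and take the corresponding $\ell'$ from (F2). A *trial* first extends the words independently for $\ell'$ steps. It fails if their last $\ell_0$ letters do not then agree. Otherwise it continues with the maximal coupling, and fails at the first disagreement. After a failure, start a new trial.

Given the past, a trial lasts forever with probability at least $\beta=p_*^{2\ell'}/2$. It fails at step $\ell'+i+1$ with probability at most $C\rho^i$. Hence, for a small $\lambda>0$,

$$\mathbb E\big[e^{\lambda\cdot\text{length}}\,\mathbf 1\{\text{failure}\}\mid\text{past}\big]\le1-\beta/2.$$

The total length $\sigma$ of the failed trials therefore satisfies $\mathbb Ee^{\lambda\sigma}\le2/\beta$. After $j$ steps the words share their last $(j-\sigma-\ell')^+$ letters. This gives a bound $C\rho_1^j$ with $\rho_1<1$, uniformly in $\omega$ and $\omega'$.

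The geometric mean of the two bounds proves the inequality. Convergence follows because $\sup T^jf$ is nonincreasing and $\inf T^jf$ is nondecreasing in $j$. ∎

### Regularity

Call an array $(D_t)_{t\le n}$ *tame* if $D_t=f_{n,t}(Z^t)$, where the $f_{n,t}$ are bounded and Hölder uniformly in $n$ and $t$. Tameness is preserved by sums, products and the shift $t\mapsto t-1$. By (F1), it is also preserved by conditioning on $Z^{t-1}$ or on $(Z^{t-1},Y_t)$. Here we use that words with a long enough common suffix admit the same next letters.

If $D$ is tame, summing the bound of Lemma 6 over $j$ shows that

$$\mathbb E_t\sum_{j>t}D_j-\mathbb E\sum_{j>t}D_j\quad\text{is tame.}\tag{14}$$

In particular, the increments of $\mathbb E_t\sum_{j>t}D_j$ are tame.

Applying this to $\iota_t$ shows that $\xi_t$ is tame, and hence so are $\zeta_t$ and $a_t$. By (3),

$$v_t=1+\mathbb E_t\sum_{j>t}\xi_j^2,\qquad \kappa_t=\mathbb E_t\sum_{j>t}\big(\xi_j^3+3\xi_j\Delta v_j\big).$$

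Thus $\Delta v_t$, $\Delta\kappa_t$ and $\Delta A_t$ are tame, and so bounded.

Lemma 6 also shows that $h_t=h(Z^t)$, where $h=\sum_{j\ge0}(T^j\iota-\bar\iota)$ is Hölder, and that

$$\xi_t=h_t-\mathbb E[h_t\mid Z^{t-1}]+O(\rho^{n-t}),\qquad \zeta_t=h_t-\mathbb E[h_t\mid Z^{t-1},Y_t]+O(\rho^{n-t}).$$

The two conditional variances of $h_t$ are fixed Hölder functions of $Z^t$. By Lemma 6 their means converge exponentially fast, so $V$ and $V_X$ exist and

$$\mathbb E\xi_t^2=V+O(\rho^t+\rho^{n-t}),\qquad \mathbb E\zeta_t^2=V_X+O(\rho^t+\rho^{n-t}).$$

Combining this with (14) gives, on every sample path,

$$v_t=Vk_t+O(1),\qquad A_t=V_Xk_t+O(1).\tag{15}$$

### Conclusion

Suppose $V>0$. Then (15) and $v_t\ge1$ complete the proof of (R1). Define

$$G_t=\frac\theta2\log k_t+\frac{A_t-V_X(n-t)}{2Vk_t}.$$

Then $G_n=0$ and $G_0=\frac\theta2\log n+O(1)$. The numerator of the second term is bounded, so

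$$\Delta G_t=-\frac\theta{2k_t}+\frac{\Delta A_t+V_X}{2Vk_t}+O(k_t^{-2})=\frac{\Delta A_t}{2v_{t-1}}+O(k_t^{-2}).$$

This gives (R2), and (R3) with $g_t=C/k_t$. Proposition 5 now yields (2), since $m_0=W_n^*$ and $\sqrt{v_0}=\sqrt{nV}+o(1)$. An attaining strategy is (13), with $\eta_t$ given by (5) for $s=1$.

The statement about Kelly's strategy follows from (12) and Lemma 4 applied to $(L,0,0)$.

Suppose instead $V=0$. Then $\operatorname{Var}L_n=O(1)$ by (15), so Chebyshev's inequality gives $W_n(\varepsilon)\ge W_n^*-O(1)$. Conversely, $\mathbb E[S_ne^{-L_n}]\le1$ implies

$$\mathbb P(\log S_n\ge W_n^*+2B)\le B^{-2}\operatorname{Var}L_n+e^{-B}<1-\varepsilon$$

for a large constant $B$. ∎

## 6. Proof of Theorem 2

The case $d=0$ is Theorem 1, so let $1\le d\le n$. All constants below are independent of $d$ and $n$. Put

$$\mu(y)=\mathbb E[\iota\mid Y=y],\qquad \tau(y)=\operatorname{Var}(\iota\mid Y=y)>0.$$

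Use $N=n+d$ steps. At step $t$, first reveal $Y_t$ if $t\le n$, and then run race $t-d$ if $t>d$. Let $\mathcal F_t$ be the information after step $t$. For $L=L_n$ we have $\xi_t=\zeta_t+\zeta_t'$, where

$$\zeta_t=\mathbf 1\{t>d\}\big(\iota_{t-d}-\mu(Y_{t-d})\big),\qquad \zeta'_t=\mathbf 1\{t\le n\}\big(\mu(Y_t)-\mathbb E\iota\big).$$

Condition (4) holds with $a_t=\mathbf 1\{t>d\}\tau(Y_{t-d})$. Conditions (P1) and (P2) follow as in Section 5.

Given $\mathcal F_t$, the variables $\iota_i$ are independent. So $v_t-1$, $\kappa_t$ and $A_t$ are sums of bounded terms, one per race, and at most two of these terms change at each step. Every race not yet run contributes at least $\min_y\tau(y)$ to $v_t$, and there are at least $(N-t)/2$ such races. This proves (R1).

Let $G_t=\mathbb E_t\sum_{j>t}a_j/(2v_{j-1})$. Then (R2) holds with zero error. The full sum is

$$\Gamma=\sum_{i=1}^n\frac{\tau(Y_i)}{2B_i},\qquad B_i=v_{i+d-1}=1+\sum_{j=i}^{\min(i+d-1,n)}\tau(Y_j)+(r_i-d)^+V,$$

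where $r_i=n-i+1$. Note that $B_i\asymp r_i$. For $t\le n$, changing $Y_t$ changes $\Gamma$ by at most

$$C/r_t+C\sum_{i\le t}r_i^{-2}\le C'/r_t.$$

Now $\Delta G_t=(\mathbb E_t-\mathbb E_{t-1})\Gamma-a_t/(2v_{t-1})$, and $\Gamma$ depends only on the independent variables $Y_1,\dots,Y_n$. So we may take $g_t=C/r_t$ for $t\le n$ and $g_t=C/k_t$ for $t>n$. Since $k_t\ge r_t$, (R3) holds.

It remains to compute $G_0=\mathbb E\Gamma$. As $\operatorname{Var}B_i=O(r_i)$,

$$\mathbb E\frac{\tau(Y_i)}{B_i}=\frac{V_X}{\mathbb EB_i}+O(r_i^{-3/2}).$$

Therefore

$$\begin{aligned}
G_0&=\frac12\sum_{r=1}^d\frac{V_X}{1+rV_X}+\frac12\sum_{r=d+1}^n\frac{V_X}{1+dV_X+(r-d)V}+O(1)\\
&=\frac12\log d+\frac\theta2\log\frac nd+O(1).
\end{aligned}$$

Proposition 5 completes the proof. ∎

## 7. Proof of Theorem 3

Take $N=n$, $\mathcal F_t=\sigma(Z^t)$ and $L=\sum_t\iota_t$. Let $\zeta_t$ and $\zeta_t'$ be the time-$t$ copies of $\zeta$ and $\zeta'=\iota-\mathbb E\iota-\zeta$. Every element of $\mathcal T$ has mean zero, so (4) holds. The quantities $v_t$, $\kappa_t$ and $A_t$ are deterministic and affine in $t$. Hence $G_t=\frac\theta2\log k_t$ gives a regular triple. By Proposition 5, it suffices to check (P1) and (P2) for a single period.

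Write $\zeta=\sum_j\alpha_j(Y)(Q_j-1)$, with $\alpha_j(y)=0$ whenever $b_j^*(y)=0$. For small $|\eta|$,

$$b=\Big(1-\eta\sum_j\alpha_j\Big)b^*+\eta\alpha$$

is a portfolio, and $b\cdot Q=1+\eta\zeta$. This proves (P1).

For any portfolio rule $b(y)$,

$$\mathbb E\big[(b(Y)\cdot Q)(1+\eta\zeta')\big]=1+\sum_{y,j}b_j(y)\,\mathbb E\big[\mathbf 1\{Y=y\}(Q_j-1)(1+\eta\zeta')\big].\tag{16}$$

So (P2) holds if every expectation on the right is nonpositive for small $|\eta|$.

*Case 1.* If $b_j^*(y)>0$, the expectation vanishes, because $1$ and $\zeta'$ are orthogonal to $\mathcal T$. Otherwise it is negative at $\eta=0$, and hence for small $|\eta|$.

*Case 2.* Fix $y$, and let $J$ be the set of horses with positive stake under $b^*(y)$. Work on the support of $p(\cdot\mid y)$. For $j\in J$, $Q_j$ is a positive multiple of $\mathbf 1\{X=j\}$. If cash is held, the corresponding variable $Q_0$ is a positive constant outside $J$. If no cash is held, $J$ contains the whole support.

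In either case, the $Q_j$ with $b_j^*(y)>0$ span all functions that are constant outside $J$. The function $\iota-\mathbb E[\iota\mid Y=y]$ is of this kind, so it equals a combination $\sum_j\alpha_jQ_j$ of them. Taking conditional means gives $\sum_j\alpha_j=0$. Thus $\iota-\mathbb E[\iota\mid Y]\in\mathcal T$.

Functions of $Y$ are orthogonal to $\mathcal T$. Hence $\zeta=\iota-\mathbb E[\iota\mid Y]$, which gives the stated value of $\theta$, and $\zeta'$ is a function of $Y$. The Kuhn–Tucker inequalities then make every expectation on the right of (16) nonpositive for small $|\eta|$. ∎
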